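\documentclass[a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Conj}[Th]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exa}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\symp}{\mathfrak{sp}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sT}{\mathsf{T}}
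\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title{Toeplitz minors and injectivity of induction:\\ the exact range of the Guilhot--Lecouvey conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide when two irreducible modules over reductive subalgebras of maximal rank in a symplectic or orthogonal Lie algebra have isomorphic inductions. The criterion holds for all dominant integral weights and comes from the prime factorisation of certain minors of the generic symmetric Toeplitz matrix. As a consequence, the conjecture of Guilhot and Lecouvey on the injectivity of induction from Levi subalgebras is false. It holds for all Levi subalgebras of a simple Lie algebra exactly in types $A_n$, $B_2$, $C_3$, $D_4$ and $G_2$, and in classical types we list the Levi subalgebras for which it fails.
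\end{abstract}

\section{Introduction}

Let $\fg$ be a simple complex Lie algebra with Weyl group $W$, and let $\fs$ be a reductive subalgebra containing a Cartan subalgebra. An irreducible $\fs$-module $V_\fs(\mu)$ induces a $\fg$-module $I(\fs,\mu)$, in which each irreducible module $V(\kappa)$ has multiplicity equal to the branching coefficient $[V(\kappa):V_\fs(\mu)]$. For a Levi subalgebra $\fl$, Guilhot and Lecouvey \cite{GL} conjectured that $I(\fl,\mu)\simeq I(\fl,\nu)$ only if $\mu$ and $\nu$ are conjugate under an element of $W$ which is a diagram automorphism of $\fl$. They proved this in type $A$, for $\fl=\gl_n$ in types $B_n$, $C_n$, $D_n$, and in every type when the weights are far from the walls or $\mu+2\rho_\fl$ is dominant for $\fg$.

\medskip

Gerber, Guilhot and Lecouvey \cite{GGL} then combined a generalised Howe duality with results of Rajan \cite{Ra04,Ra14} to obtain injectivity for the Levi subalgebras of $\symp_{2n}$ and for sums of symplectic blocks. Their theorem is presented as the conjecture in type $C$, but it concerns the weights whose components are all partitions. A dominant weight of a block $\gl_r$ may also have negative coordinates, and these turn out to matter. For $\fl=\gl_3\oplus\symp_2\subset\symp_8$, we have
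\[
I\big(\fl,(1,1,0\mid 1)\big)\simeq I\big(\fl,(1,1,-1\mid 0)\big),
\]
although the two weights are not conjugate under a diagram automorphism of $\fl$. A direct verification is given in Example~\ref{exa}.

\medskip

Our first objective is to find all such isomorphisms in types $B$, $C$ and $D$. To a pair $(\fs,\mu)$ we attach an explicit multiset of irreducible polynomials, its \emph{atoms}. Theorem~\ref{main} states that two pairs have isomorphic inductions if and only if they have the same atoms and, in type $D$, the same value of an explicit sign. All dominant integral weights are allowed, including spin weights, and the two subalgebras need not be Levi subalgebras or isomorphic to each other. The injectivity theorem of \cite{GGL} follows, with an extension to arbitrary sums of general linear and symplectic blocks (Corollary~\ref{poly}).

\medskip

The second objective is to settle the conjecture. Theorem~\ref{levi} lists the Levi subalgebras of the symplectic and orthogonal algebras for which it fails. Theorem~\ref{range} shows that it holds for all Levi subalgebras of $\fg$ if and only if $\fg$ has type $A_n$, $B_2=C_2$, $C_3$, $D_4$ or $G_2$. Lastly, we prove in every type, for all subalgebras of maximal rank, that injectivity does hold under a sharp regularity condition on the single weight $\mu+2\rho_\fs$ (Theorem~\ref{regular}). In types $E$ and $F$, we do not classify the isomorphisms between weights which violate this condition.

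\medskip

The multiplicities in $I(\fs,\mu)$ are also known as the $\tau$-dimension datum of $\fs$, and the problem of deciding when two such data agree is raised by Yu \cite{Yu}. The encoding by polynomials that we use is due to Larsen and Pink \cite{LP}. The determinantal formulae, and the self-dual cases of the factorisations below, are in \cite{AYY} for the trivial module and in \cite{Yu} for weights with integer coordinates. Parallel factorisations of Schur polynomials in reciprocal variables were obtained by Ciucu and Krattenthaler \cite{CK} and by Ayyer and Behrend \cite{AB}. Deducing injectivity from unique factorisation is the strategy of \cite{GGL}. Our main new ingredient is Theorem~\ref{irr}, which shows that our list of factorisations is complete.

\medskip

Section 2 fixes the notation. Section 3 contains the determinantal formulae and the first counterexamples, and Section 4 proves the irreducibility theorem. We classify the induced modules in Section 5 and apply this to Levi subalgebras in Section 6. Regular weights are the subject of Section 7.

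\section{Generalities and settings}

Fix a Cartan subalgebra $\mathfrak h$ of $\fg$, with root system $R$ and weight lattice $P$. A \emph{pair} $(\fs,\mu)$ consists of a reductive subalgebra $\fs\supset\mathfrak h$, equipped with a positive system $R_\fs^+$, and a weight $\mu\in P$ which is dominant for $R_\fs^+$. We write $W_\fs$ for the Weyl group of $\fs$ and $\rho_\fs$ for the half sum of $R^+_\fs$. Two pairs $(\fs,\mu)$ and $(\fs',\mu')$ are \emph{conjugate} if some $w\in W$ satisfies $wR_\fs^+=R_{\fs'}^+$ and $w\mu=\mu'$. Conjugate pairs have isomorphic inductions.

\begin{Conj}[\cite{GL}]\label{conj}
If $\fl$ is a Levi subalgebra and $I(\fl,\mu)\simeq I(\fl,\nu)$, then $(\fl,\mu)$ and $(\fl,\nu)$ are conjugate.
\end{Conj}

Denote by $[\gamma]$ the $W$-orbit of $\gamma\in P$. In the free abelian group on these orbits, set
\[
F(\fs,\mu)=\sum_{u\in W_\fs}\eps(u)\,[\mu+\rho_\fs-u\rho_\fs].
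\]
The next lemma is known, see \cite[\S4]{GL} and \cite[\S2]{Yu}.

\begin{Lem}\label{F}
We have $I(\fs,\mu)\simeq I(\fs',\mu')$ if and only if $F(\fs,\mu)=F(\fs',\mu')$. The unique orbit of least norm in $F(\fs,\mu)$ is $[\mu]$, with coefficient $1$. The unique orbit of greatest norm is $[\mu+2\rho_\fs]$, with coefficient $\pm1$.
\end{Lem}

\begin{proof}
Let $K_{\kappa,\gamma}$ be the dimension of the $\gamma$-weight space of $V(\kappa)$. The Weyl character formula for $\fs$ gives
\[
[V(\kappa):V_\fs(\mu)]=\sum_{u\in W_\fs}\eps(u)K_{\kappa,\mu+\rho_\fs-u\rho_\fs}.
\]
Now $K_{\kappa,\gamma}$ depends only on $[\gamma]$, equals $1$ on $[\kappa]$, and vanishes on the other orbits of norm at least $|\kappa|$. If $F(\fs,\mu)-F(\fs',\mu')\neq0$, an orbit $[\kappa]$ of least norm in this difference therefore gives two different multiplicities. The converse is clear. Finally, $\mu+\rho_\fs$ and $\rho_\fs$ are strictly dominant for $\fs$. So $(\mu+\rho_\fs,u\rho_\fs)$ is maximal only for $u=1$, and minimal only for $u\rho_\fs=-\rho_\fs$.
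\end{proof}

Suppose that $\fg$ has type $B_n$, $C_n$ or $D_n$, with the usual coordinates. The coordinates of a weight lie all in $\Z$ or, in types $B$ and $D$, all in $\hf+\Z$. A \emph{block subalgebra} is obtained by cutting $\{1,\dots,n\}$ into intervals and placing on each interval one of the following, with its usual positive roots:
\begin{itemize}
\item $\gl_k$, in all three types;
\item $\symp_{2k}$, in type $C$;
\item $\so_{2k}$ with $k\ge2$, in types $B$ and $D$;
\item $\so_{2k+1}$, at most once, in type $B$.
\end{itemize}
Here $k$ is the length of the interval. By the standard description of closed subsystems, every $\fs$ is $W$-conjugate to a block subalgebra or, in type $D$, to the image of one under the sign change $\sigma$ of the last coordinate. The half sums of positive roots of the blocks are
\[
\rho^A_k=(\tfrac{k-1}2,\dots,\tfrac{1-k}2),\quad \rho^B_k=(k-\hf,\dots,\hf),\quad \rho^C_k=(k,\dots,1),\quad \rho^D_k=(k-1,\dots,0).
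\]
We identify strictly decreasing sequences with finite sets. Each such set is assumed to lie in $\Z$ or in $\hf+\Z$.

\section{Determinantal formulae and counterexamples}

Introduce variables $x_a$ and $y_a$ for $a\in\hf\Z$, subject to $x_{-a}=x_a$ and $y_{-a}=-y_a$. Put $x_\gamma=\prod_i x_{\gamma_i}$ and $y_\gamma=\prod_i y_{\gamma_i}$. The \emph{lowest} and \emph{highest} monomials of a polynomial are taken with respect to $|\gamma|^2$. We write $\doteq$ for equality up to a nonzero scalar.

Let $F^x$ be obtained from $F$ by replacing $[\gamma]$ with $x_\gamma$. In type $D$, define $F^y$ likewise. The group $W$ consists of all signed permutations in types $B$ and $C$, and of those with an even number of sign changes in type $D$. Hence knowing $F$ is equivalent to knowing $F^x$ in types $B$ and $C$, and to knowing $(F^x,F^y)$ in type $D$.

For a set $S$ with $r$ elements, put $J=\rho^A_r$ and
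\[
\sT(S)=\det(x_{s-j})_{s\in S,\,j\in J},\qquad \sT^y(S)=\det(y_{s-j})_{s\in S,\,j\in J}.
\]
For two $k$-sets $\al,\beta$ of nonnegative numbers, put
\[
\sM^\pm(\al,\beta)=\det(x_{a-b}\pm x_{a+b})_{a\in\al,\,b\in\beta},\qquad
\sN(\al,\beta)=\det(y_{a-b}+y_{a+b})_{a\in\al,\,b\in\beta}.
\]
We need four families of polynomials of degree $k=|\la|$, each with a \emph{companion} in the variables $y$:
\[
\begin{array}{l|l|l}
\text{polynomial}&\text{elements of }\la&\text{companion}\\\hline
\sB(\la)=\sM^-(\la,\rho^B_k)&\text{positive}&\sN(\la,\rho^B_k)\\
\sC(\la)=\sM^-(\la,\rho^C_k)&\text{positive}&\sN(\rho^C_k,\la)\\
\sD(\la)=\sM^+(\la,\rho^D_k)&\text{nonnegative}&\sN(\la,\rho^D_k)\\
\sE(\la)=\sM^+(\la,\rho^B_k)&\text{nonnegative}&\sN(\rho^B_k,\la)
\end{array}
\]
Empty determinants equal $1$. Transposition gives
\begin{equation}\label{double}
\sB(\rho^C_k)=\sC(\rho^B_k)\qquad\text{and}\qquad \sE(\rho^D_k)=\sD(\rho^B_k),
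\end{equation}
and in each equality the two sides have the same companion.

For a block subalgebra, $F^x$ and $F^y$ are products over the blocks. Let $\la$ be the component of $\mu+\rho_\fs$ on a block. Expanding the determinants shows that the factor of $F^x$ is
\begin{equation}\label{blocks}
\sT(\la)\ \text{ for }\gl_k,\qquad \sB(\la)\ \text{ for }\so_{2k+1},\qquad \sC(\la)\ \text{ for }\symp_{2k},\qquad \hf\sD(\la^+)\ \text{ for }\so_{2k},
\end{equation}
where $\la^+=(\la_1,\dots,\la_{k-1},|\la_k|)$. The factor of $F^y$ is $\sT^y(\la)$ for $\gl_k$ and $\pm\hf\sN(\la^+,\rho^D_k)$ for $\so_{2k}$.

\begin{Exa}\label{exa}
Put $Q=x_1^2+x_1x_3-x_0x_2-x_2^2$ and $Q'=x_0^2+x_0x_2-2x_1^2$. Then
\[
\sT(2,1,-1)=(x_0-x_2)Q,\qquad \sT(2,1,-2)=(x_1-x_3)Q,\qquad \sT(1,0,-1)=(x_0-x_2)Q',
\]
while $\sD(2,1)=2Q$ and $\sD(1,0)=2Q'$. We obtain three counterexamples to Conjecture~\ref{conj}.
\begin{enumerate}
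\item For $\gl_3\oplus\symp_2\subset\symp_8$, the weights $(1,1,0\mid1)$ and $(1,1,-1\mid0)$ both give $F^x=(x_0-x_2)(x_1-x_3)Q$.
\item For $\gl_2\oplus\so_3\subset\so_7$, the weights $(\hf,\hf\mid\frac32)$ and $(\frac32,\hf\mid\hf)$ both give
\[
F^x=x_{1/2}(x_{1/2}-x_{3/2})(x_{3/2}-x_{5/2}).
\]
\item For $\gl_3\oplus\so_4\subset\so_{10}$, the weights $(0,0,0\mid1,1)$ and $(1,1,0\mid0,0)$ both give $F^x=(x_0-x_2)QQ'$ and $F^y=0$.
\end{enumerate}
In each case the two modules of the general linear block have different dimensions, so the pairs are not conjugate.
\end{Exa}

To explain these identities, let $L=\C[t^{\pm1/2}]$ and $\bar f(t)=f(t^{-1})$. Call $f$ \emph{even} if $\bar f=f$ and \emph{odd} if $\bar f=-f$. A value of the variables $x$ is the same thing as a linear form $t^a\mapsto x_a$ on $L$ which kills the odd elements. Similarly, a value of $y$ is a form which kills the even elements. Up to sign, $\sT(S)$ is the determinant of the pairing $(f,v)\mapsto x(fv)$ on $U\times V$, where
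\[
U=\langle t^s: s\in S\rangle,\qquad V=\langle t^j:j\in J\rangle .
\]
Up to a scalar, $\sM^\pm(\al,\beta)$ is the determinant of the same pairing between the elements $t^a\pm t^{-a}$ and $t^b\pm t^{-b}$. The analogous statements hold for $y$, with $\sN(\al,\beta)$ pairing the $t^a-t^{-a}$ with the $t^b+t^{-b}$.

\begin{Def}
A set $S$ with $r\geq1$ elements is \emph{special} if $|S\cap-S|\ge r-1$, or if $S$ is symmetric about $\hf$ or about $-\hf$.
\end{Def}

\begin{Prop}\label{fact}
The special sets are those in the following table, where $\la$ is a set of $k\ge0$ positive numbers and $b\notin\la\cup-\la$.
\[
\begin{array}{c|l|c|l}
&S&r&\sT(S)\doteq\\\hline
\mathrm{(F1)}&\la\cup-\la\cup\{b\}&2k+1&\sC(\la)\,\sD(\la\cup\{|b|\})\\
\mathrm{(F2)}&\pm\hf+(\la\cup-\la)&2k&\sD(\la)\,\sC(\la)\\
\mathrm{(F3)}&\la\cup-\la&2k&\sE(\la)\,\sB(\la)\\
\mathrm{(F4)}&\la\cup-\la\cup\{0,b\},\ b\ne0&2k+2&\sE(\la\cup\{0\})\,\sB(\la\cup\{|b|\})\\
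\mathrm{(F5)}&\pm\hf+(\la\cup-\la\cup\{0\})&2k+1&\sB(\la)\,\sE(\la\cup\{0\})
\end{array}
\]
In each case, $\sT^y(S)$ is a nonzero multiple of the product of the two companions.
\end{Prop}

\begin{proof}
The list follows from the definition by separating the two parities of $r$. In (F2) and (F5), multiply $U$ by $t^{\mp1/2}$ and $V$ by $t^{\pm1/2}$. This does not change the pairing, and makes $U$ stable under the bar involution. Let $U^+,V^+$ and $U^-,V^-$ be the subspaces of even and odd elements.

If $U_1\subset U$ and $V_1\subset V$ are orthogonal and $\dim U_1+\dim V_1=r$, the matrix of the pairing is block triangular. Its diagonal blocks are the pairings on $U_1\times(V/V_1)$ and $(U/U_1)\times V_1$. For $x$, take $(U_1,V_1)=(U^-,V^+)$ in (F1) and (F2), and $(U^+,V^-)$ in the other cases. The dimensions add up to $r$. Pairing with an even (resp.\ odd) element only detects the even (resp.\ odd) part of the other argument, so the diagonal blocks are the determinants in the table.

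For $y$, take $(U_1,V_1)=(U^+,V^+)$. An even element now detects odd parts and conversely, which gives the companions. The dimensions add up to $r$ except in (F1) with $b=0$. There they add up to $r+1$, so $\sT^y(S)=0$, and $\sN(\la\cup\{0\},\rho^D_{k+1})$ has a zero row.
\end{proof}

\section{Irreducibility of the determinants}

An \emph{atom} is a polynomial, considered up to a nonzero scalar, which is either $\sB(\la)$, $\sC(\la)$, $\sD(\la)$ or $\sE(\la)$ with $\la\ne\emptyset$, or $\sT(S)$ with $S$ not special.

\begin{Th}\label{irr}
The atoms are irreducible over $\C$. The only coincidences between them are \eqref{double} and $\sT(S)=\sT(-S)$.
\end{Th}

We shall evaluate the determinants at combinations of the forms $\delta_z:f\mapsto f(z)+f(z^{-1})$, for $z>0$. By Descartes' rule, a nonzero element of $L$ with $m$ terms has at most $m-1$ positive zeros, counted with multiplicity. For complex coefficients, apply the rule to the real or the imaginary part. In particular, $\det(z^s)_{z\in Z,s\in S}\neq0$ for any set $Z$ of $|S|$ positive numbers.

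At $x=\sum_{l=1}^kw_l\delta_{t_l}$, the matrix of $\sM^\pm(\al,\beta)$ is a product of three square matrices, and
\begin{equation}\label{Mtest}
\sM^\pm(\al,\beta)\doteq w_1\cdots w_k\,\det(t_l^a\pm t_l^{-a})\det(t_l^b\pm t_l^{-b}).
\end{equation}
Similarly, let $|S|=r$ and $k=\lfloor r/2\rfloor$, and put $e=r-2k$. At $x=e\,w_0\delta_1+\sum_{l=1}^kw_l\delta_{t_l}$, we have
\begin{equation}\label{Ttest}
\sT(S)=w_0^e\,(w_1\cdots w_k)^2\,\phi(t_1,\dots,t_k),
\end{equation}
where $\phi$ does not vanish when the $t_l$ are distinct and greater than $1$. We may regard both formulae as identities in indeterminates $w_l$ and $t_l^{1/2}$.

\begin{Lem}\label{Mirr}
The atoms $\sB(\la),\sC(\la),\sD(\la),\sE(\la)$ are irreducible. They are pairwise distinct apart from \eqref{double}, and distinct from every $\sT(S)$ with $|S|\ge2$.
\end{Lem}

\begin{proof}
Let $\sM$ be one of them, of degree $k$. The expression \eqref{Mtest} is nonzero. A factor of $\sM$ is homogeneous, and it specialises to a squarefree monomial in the $w_l$ times a function of the $t_l$. This specialisation is invariant under permutations of the pairs $(w_l,t_l)$. So the factor has degree $0$ or $k$.

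By \eqref{Mtest}, $\sM$ vanishes at all combinations of $k-1$ forms $\delta_z$. By \eqref{Ttest}, $\sT(S)$ does not when $|S|=k\ge2$, since $\lceil k/2\rceil\le k-1$. Also, \eqref{Mtest} vanishes identically at $t_1=1$ for the sign $-$, but not for the sign $+$. Hence an atom determines its sign.

It remains to consider $\sM^\pm(\la,\rho)\doteq\sM^\pm(\la',\rho')$, with equal signs. The highest monomial of $\sM^\pm(\la,\rho)$ is $x_{\la+\rho}$ and the lowest is $x_{\la-\rho}$. They are not cancelled, since a monomial of extreme norm can only be repeated by changing the sign of a zero coordinate, and then the sign of $\sM$ is $+$. Thus $\la+\rho=\la'+\rho'$. If $\rho=\rho'$ we are done.

Otherwise we may assume that $(\rho,\rho')$ is $(\rho^B_k,\rho^C_k)$ or $(\rho^D_k,\rho^B_k)$. Then $\rho'_i=\rho_i+\hf$ and $\la_i=\la'_i+\hf$. In both cases $\la'_i\ge\rho_i$, so $m_i=\la_i-\rho_i\ge\hf$. Comparing the lowest monomials gives $\sum m_i^2=\sum(m_i-1)^2$, which forces all $m_i=\hf$. This is \eqref{double}.
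\end{proof}

\begin{Lem}\label{Tdist}
We have $\sT(-S)=\sT(S)$. Conversely, $\sT(S)\doteq\sT(S')$ implies $S'=\pm S$.
\end{Lem}

\begin{proof}
The first assertion follows by reversing rows and columns. For the second we use induction on $r=|S|$, the cases $r\le1$ being clear. Write $S=(s_1>\dots>s_r)$ and change its sign if necessary so that $s_1\ge-s_r$. Do the same for $S'$. The variable of greatest index in the matrix is $x_a$ with $a=s_1+\frac{r-1}2$.

If $s_r=-s_1$, then $\sT(S)$ has degree $2$ in $x_a$, with leading coefficient $\pm\sT(S\setminus\{s_1,s_r\})$. Otherwise it has degree $1$, with leading coefficient $\pm\sT(S_0-\hf)$, where $S_0=S\setminus\{s_1\}$. These coefficients are nonzero by \eqref{Ttest}. So $s_1=s'_1$, and $S$ and $S'$ fall in the same case. In the first case, induction concludes.

In the second case, induction gives $S'_0=S_0$ or $S'_0=1-S_0$. Assume the latter, and put $\mu=S-\rho^A_r$ and $\mu'=S'-\rho_r^A$. Then $\mu'_1=\mu_1$ and $\mu'_{r+2-i}=2-\mu_i$ for $i\geq 2$. The lowest monomials $x_\mu$ and $x_{\mu'}$ agree. With $\psi=\sum_{i\ge2}t^{\mu_i-1}$, this reads
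\[
t\psi+t^{-1}\bar\psi=t\bar\psi+t^{-1}\psi .
\]
Hence $\psi=\bar\psi$, that is $\mu=\mu'$.
\end{proof}

\begin{Prop}\label{Tirr}
If $S$ is not special, then $\sT(S)$ is irreducible.
\end{Prop}

\begin{proof}
We have $r=|S|\ge2$. Put $k=\lfloor r/2\rfloor$ and $e=r-2k$, and suppose that $\sT(S)=P_1P_2$ with nonconstant factors.

\medskip\noindent
\emph{Step 1: a common zero of the factors.} By \eqref{Ttest} and symmetry, each $P_i$ specialises to $w_0^a(w_1\cdots w_k)^b$ times a function of the $t_l$, with $a\le e$. If $b=0$, then $P_i$ is a nonzero linear form vanishing at every $\delta_{t_1}$. This is impossible, as the functions $t^c+t^{-c}$ with $c\geq0$ are linearly independent. So $b\geq1$ for both factors. Setting $w_k=0$, we see that both vanish at
\[
x^0=e\,\delta_1+\delta_{t_1}+\dots+\delta_{t_{k-1}},
\]
for any choice of distinct real numbers $t_1,\dots,t_{k-1}>1$.

\medskip\noindent
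\emph{Step 2: the tangent cone.} Let $Z$ consist of the $t_l^{\pm1}$ for $l<k$, together with $1$ if $r$ is odd. Then $|Z|=r-2$. At $x^0$ the pairing has rank $r-2$, and its kernels are the planes $U_Z\subset U$ and $V_Z\subset V$ of elements vanishing on $Z$. We have
\[
V_Z=g\cdot\langle t^{1/2},t^{-1/2}\rangle,\qquad g=\prod_{z\in Z}(t^{1/2}-zt^{-1/2}),\qquad \bar g=(-1)^rg.
\]
The coefficient of $\epsilon^2$ in $\sT(S)(x^0+\epsilon x)$ is a nonzero multiple of the $2\times2$ determinant of the pairing defined by $x$ on $U_Z\times V_Z$. By Step 1, it is a product of two linear forms in $x$.

As $x$ varies, the $2\times2$ matrices so obtained fill the annihilator of
\[
K=\ker\big(U_Z\otimes V_Z\to L/\{\text{odd elements}\}\big).
\]
If $K$ contained no tensor of rank one, it would be zero or spanned by a tensor of rank two. The determinant would then be a quadratic form of rank $4$ or $3$ on the annihilator, hence irreducible. Therefore there are nonzero elements $f\in U_Z$ and $v=pt^{1/2}+qt^{-1/2}$ such that $fgv$ is odd. Equivalently,
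\begin{equation}\label{fv}
\overline{fv}=\eta\, fv,\qquad\text{where }\eta=(-1)^{r+1}.
\end{equation}

\medskip\noindent
\emph{Step 3: degenerate values of $v$.} Since $f$ has $r-2$ positive zeros, it has at least $r-1$ terms. If $p=\pm q$, then $f$ is even or odd, so $|S\cap-S|\ge r-1$. If $pq=0$, then the support of $f$ is symmetric about $\hf$ or $-\hf$, and we claim that it is all of $S$. For $r$ even, $fv$ is odd and so has an even number of terms. For $r$ odd, $fv$ is even and vanishes at $1$, so this zero is at least double and $f$ has $r$ terms. In all these cases $S$ would be special. Hence $pq(p^2-q^2)\ne0$.

\medskip\noindent
\emph{Step 4: a dimension count.} Now $v$ and $\bar v$ are coprime, so \eqref{fv} gives $f=\bar vh$ with $\bar h=\eta h$. As $\bar v$ cannot vanish at both $z$ and $z^{-1}$, the element $h$ vanishes on $Z$. The coefficients of $f$ and $h$ satisfy
\[
f_s=qh_{s-1/2}+ph_{s+1/2},\qquad f_{-s}=\eta\,(ph_{s-1/2}+qh_{s+1/2}).
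\]
Put $c=p/q$, and let $d$ be the number of positive elements of $S\cap-S$. For any other positive $s\in S+\Z$, one of $s,-s$ is not in $S$. This gives
\[
h_{s+1/2}=-c^{\pm1}h_{s-1/2},
\]
with an exponent that can be chosen in terms of $S$ and $s$ only. The $d$ positive elements of $S\cap -S$ cut the nonnegative elements of $S+\hf+\Z$ into $d+1$ intervals. On the last one the coefficients of $h$ vanish. On each of the others they have the form $(-c)^{m}b_i$, for a single parameter $b_i$ and integers $m$ depending only on $S$ and the position. Thus $h$ is determined by $c$ and $b_0,\dots,b_{d-1}$, where $b_0$ belongs to the interval nearest to $0$.

We claim that $h$, up to a scalar, lies in a family of dimension at most $k-2$ depending only on $S$. (For $k=1$ this means that the family is empty.) Recall that $|S\cap-S|\le r-2$, so $d\le k-1$.
\begin{itemize}
\item Let $r=2k$. If $0\in S$, then $d\le k-2$. If $0\notin S$, then $h$ vanishes on the first interval: either $S\subset\hf+\Z$ and $h_0=0$ because $h$ is odd, or $S\subset\Z$ and $0=f_0=(p-q)h_{1/2}$. In both cases at most $k-2$ of the $b_i$ are free. Adding $c$ and dividing by scalars gives the claim.
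\item Let $r=2k+1$. The points $(c,[b_0:\dots:b_{d-1}])$ form an irreducible variety of dimension $d\le k-1$, or the empty set if $d=0$. The condition $h(1)=0$ is a nontrivial equation on it, as one sees by taking $c=-1$ and all $b_i>0$. The claim follows.
\end{itemize}
Each $h$ has finitely many zeros, and these include $t_1,\dots,t_{k-1}$. So $(t_1,\dots,t_{k-1})$ lies in a fixed variety of dimension at most $k-2$. This is absurd, since the $t_l$ were arbitrary distinct real numbers greater than $1$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{irr}.} Combine Lemmas~\ref{Mirr} and~\ref{Tdist} with Proposition~\ref{Tirr}.\hfill$\square$

\section{Isomorphic induced modules in types $B$, $C$ and $D$}

Let $\fs$ be a block subalgebra. A block $\gl_r$ of a pair $(\fs,\mu)$ is \emph{special} if the component $S$ of $\mu+\rho_\fs$ on it is special. We define the multiset $\At(\fs,\mu)$ by listing the factors \eqref{blocks}, and replacing those of the special blocks by the atoms given in Proposition~\ref{fact}.

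In type $D$, we also define the \emph{orientation} $o(\fs,\mu)\in\{0,1,-1\}$ as the product of the following contributions of the blocks.
\begin{itemize}
\item A non-special block $\gl_r$ with $r$ even contributes $1$.
\item A non-special block $\gl_r$ with $r$ odd contributes $1$ if $S$ is lexicographically greater than $-S$, both being in decreasing order, and $-1$ otherwise.
\item Any other block contributes the sign, possibly $0$, of the product of the coordinates of $\mu+2\rho_\fs$ on it.
\end{itemize}
To the image of $(\fs,\mu)$ under $\sigma$ we give the same atoms and the opposite orientation. Since $\sigma$ fixes $F^x$ and changes the sign of $F^y$, the following theorem then covers all reductive subalgebras of maximal rank.

\begin{Th}\label{main}
Let $\fs$ and $\fs'$ be block subalgebras of $\fg$.
\begin{enumerate}
\item In types $B$ and $C$, we have $I(\fs,\mu)\simeq I(\fs',\mu')$ if and only if $\At(\fs,\mu)=\At(\fs',\mu')$.
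\item In type $D$, we have $I(\fs,\mu)\simeq I(\fs',\mu')$ if and only if $\At(\fs,\mu)=\At(\fs',\mu')$ and $o(\fs,\mu)=o(\fs',\mu')$.
\end{enumerate}
\end{Th}

Type $D$ requires one more lemma.

\begin{Lem}\label{Ty}
If $|S|=r$, then $\sT^y(-S)=(-1)^r\sT^y(S)$. If $S\ne-S$, then $\sT^y(S)\neq0$.
\end{Lem}

\begin{proof}
For the first assertion, reverse rows and columns. For the second, put $k=\lfloor r/2\rfloor$ and consider the form $y^0(f)=\sum_{l=1}^k(f(t_l)-f(t_l^{-1}))$, with distinct $t_l>1$. The pairing at $y^0$ has rank $2k$, which settles the case of even $r$. For odd $r$, its kernels are spanned by an element $f\in U$ and by the even element $g=\prod_l(t+t^{-1}-t_l-t_l^{-1})$. As $f$ has $2k$ positive zeros, its support is $S$. The differential of $\sT^y(S)$ at $y^0$ is a nonzero multiple of $y\mapsto y(fg)$. If it vanishes, then $f$ is even and $S=-S$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{main}.}
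Up to a scalar, $F^x(\fs,\mu)$ is the product of the atoms of $(\fs,\mu)$. The scalar is fixed by the fact that the lowest monomial has coefficient $1$. By Theorem~\ref{irr} and unique factorisation, two pairs have the same $F^x$ if and only if they have the same atoms. With Lemma~\ref{F}, this proves (1).

For (2), consider two pairs with the same atoms. Write
\[
F^x=F^x_1F^x_2,\qquad F^y=F^y_1F^y_2,\qquad o=o_1o_2,
\]
where the index $1$ collects the non-special general linear blocks. The sets $S$ of these blocks are the same for both pairs, up to order and signs. By Lemma~\ref{Ty}, $o_1F_1^y$ is therefore the same nonzero polynomial for both pairs. The polynomial $F^x_2$ is also the same for both. By Proposition~\ref{fact}, $F^y_2$ is a nonzero multiple of the product of the companions of the atoms of $F_2^x$.

The highest monomial of $F^x_2$ is $x_\La$, where $\La$ is the relevant part of $\mu+2\rho_\fs$. It is the product of the highest monomials $x_{\la+\rho}$ of the atoms. So $o_2=0$ exactly when an atom $\sD(\la)$ with $0\in\la$ occurs. The companion of such an atom is zero, and both pairs then have $o=0$ and $F^y=0$.

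Otherwise $\La$ has no zero coordinate. Let $\La^{\mathrm{abs}}$ be obtained by taking the absolute values of its coordinates. The coefficient of $y_{\La^{\mathrm{abs}}}$ in $o_2F^y_2$ equals that of $x_\La$ in $F^x_2$, which is nonzero. The two polynomials $o_2F_2^y$ are proportional, hence equal. So $o\,F^y$ is the same nonzero polynomial for both pairs, and the $F^y$ agree if and only if the orientations do.\hfill$\square$

\begin{Rem}\label{flip}
Call \emph{flip} the operation which replaces $S$ by $-S$ on a block $\gl_r$, or changes the sign of the last coordinate on a block $\so_{2k}$. It is induced by a signed permutation with $r$ sign changes, or one sign change respectively. It preserves the atoms and multiplies the orientation by $(-1)^r$, or by $-1$. A block contributes $0$ to the orientation only if its flip has an odd number of sign changes and leaves the weight fixed. Indeed it then has an atom $\sD(\la)$ with $0\in\la$, so it is of type (F1) with $b=0$, or it is a block $\so_{2k}$ with last coordinate $0$.
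\end{Rem}

The next corollary contains the injectivity theorem of \cite{GGL}. That theorem treats the cases in which all the blocks, or exactly one of them, are symplectic.

\begin{Cor}\label{poly}
Let $\fs$ be any block subalgebra of $\symp_{2n}$, and let $\mu,\nu$ have nonnegative coordinates. If $I(\fs,\mu)\simeq I(\fs,\nu)$, then $\mu$ and $\nu$ differ by a permutation of blocks of the same kind and size.
\end{Cor}

\begin{proof}
We recover the components of $\mu$ from the atoms. A non-special component is known up to a flip, and the flip of a nonzero partition has a negative coordinate. For a special block $\gl_r$, we have $\min S\ge\frac{1-r}2$. Since the weights have integer coordinates, this leaves three possibilities:
\begin{itemize}
\item (F3) with $\la=\rho^B_k$;
\item (F2) with $\la=\rho^C_k$ and the sign $+$;
\item (F1) with $\la=\rho_k^C$ and $b\ge0$.
\end{itemize}
The atoms $\sB$ count the blocks of the first kind in each size. As $\fs$ is given, the number of blocks of the second kind in each size follows. After removing the atoms of these blocks, the remaining atoms $\sD$ determine the blocks of the third kind. The atoms $\sC$ which are then left determine the symplectic blocks.
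\end{proof}

\section{Injectivity of induction from Levi subalgebras}

Up to $W$ and $\sigma$, a Levi subalgebra $\fl$ in type $B$, $C$ or $D$ is a block subalgebra with at most one block which is not general linear. That block is $\symp_N$, or $\so_N$ with $N\ge3$, and it has the same type as $\fg$. We put $N=0$ if it is absent. Let $a_r$ be the number of blocks $\gl_r$ in $\fl$.

\begin{Th}\label{levi}
Conjecture~\ref{conj} fails for $\fl$ if and only if one of the conditions in the relevant column holds.
\[
\begin{array}{c|l|l}
&\fg\text{ symplectic}&\fg\text{ orthogonal}\\\hline
(1)&a_r\ge3\text{ for some odd }r\ge3&a_r\ge3\text{ for some }r\ge3\\
(2)&a_{r-1}a_ra_{r+1}\ne0\text{ for some even }r\ge2&a_{r-1}a_ra_{r+1}\ne0\text{ for some }r\ge2\\
(3)&N>0\text{, and }a_{N+1}\ne0\text{ or }a_{N-1}a_N\ne0&N>0\text{, and }a_{N-1}\ne0\text{ or }a_Na_{N+1}\ne0
\end{array}
\]
\end{Th}

\begin{Th}\label{range}
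Conjecture~\ref{conj} holds for all Levi subalgebras of a simple Lie algebra $\fg$ if and only if $\fg$ has type $A_n$, $B_2=C_2$, $C_3$, $D_4$ or $G_2$.
\end{Th}

We encode Proposition~\ref{fact} in a graph $\Gamma$. Its vertices are the atoms $\sB,\sC,\sD,\sE$ and the constant $1=\sB(\emptyset)=\sC(\emptyset)$. A vertex of degree $k$ as a polynomial has \emph{level} $2k$ if it is named $\sB$ or $\sC$, and level $2k-1$ if it is named $\sD$ or $\sE$. By Theorem~\ref{irr}, each level contains exactly one vertex with two names.

A special set $S$ with $r$ elements, taken up to sign, defines an edge of \emph{size} $r$ between the two factors of $\sT(S)$. These have levels $r-1$ and $r$. By Lemma~\ref{Tdist}, there are no multiple edges. For symplectic $\fg$ we keep only the edges coming from weights with integer coordinates. Let $\Gamma_r$ be the subgraph formed by the edges of size $r$.

\begin{Lem}\label{graph}
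\begin{enumerate}
\item In a component of $\Gamma_r$ with more than one edge, every vertex has a name $\sC$ or $\sD$ if $r$ is odd, and a name $\sB$ or $\sE$ if $r$ is even.
\item A cycle in $\Gamma_r$ has length at least $6$, and can exist only if $r\ge3$.
\item If $\fg$ is symplectic and $r$ is even, the edges of $\Gamma_r$ are pairwise disjoint.
\end{enumerate}
\end{Lem}

\begin{proof}
An edge (F5) is isolated in $\Gamma_r$ unless $\la=\rho^C_k$, in which case it is also an edge (F1). An edge (F2) is isolated in $\Gamma_r$ unless $\la=\rho^B_k$, in which case it is also an edge (F4). This proves (1). The vertex $\sE(\la)$ of an edge (F3) is a leaf. So a cycle of $\Gamma_r$ consists of edges (F1) or of edges (F4), and lies in an inclusion graph between $k$-sets and $(k+1)$-sets. Such a graph is bipartite, has no $4$-cycle, and is a star if $k=0$. This proves (2). For (3), weights with integer coordinates give no edge (F4).
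\end{proof}

\noindent\textit{Proof of Theorem \ref{levi}.}
We first construct counterexamples. Let $\la$ be a set of $k$ positive integers, and let $a,b,c$ be three further positive integers. We abbreviate $\la\cup\{a\}$ to $\la a$, and so on. We use two readings of the symbols $\sX,\sY,r$:
\[
\begin{array}{llll}
\sX(\la)=\sC(\la),&\sY(\la)=\sD(\la),&r=2k+1&\text{(integer weights)},\\
\sX(\la)=\sE(\la\cup\{0\}),&\sY(\la)=\sB(\la),&r=2k+2&\text{(spin weights, $\fg$ orthogonal)}.
\end{array}
\]
In either reading, $\Gamma$ contains the hexagons
\begin{gather*}
H_1:\quad \sX(\la a),\ \sY(\la ab),\ \sX(\la b),\ \sY(\la bc),\ \sX(\la c),\ \sY(\la ac),\\
H_2:\quad \sX(\la),\ \sY(\la a),\ \sX(\la a),\ \sY(\la ab),\ \sX(\la b),\ \sY(\la b).
\end{gather*}
The edges of $H_1$ all have size $r+2$. Those of $H_2$ have successive sizes $r,r+1,r+2,r+2,r+1,r$. Give alternate edges of a hexagon to $\mu$ and to $\nu$, and give $\mu$ and $\nu$ equal components of the same integrality class on the remaining blocks. The two weights have the same atoms. This deals with conditions (1) and (2).

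For condition (3), take $N=r+1$. If $\fg$ is symplectic, put $(v_1,v_2)=(\sX(\la a),\sX(\la b))$. If $\fg$ is orthogonal, put $(v_1,v_2)=(\sY(\la a),\sY(\la b))$. Then $v_1$ and $v_2$ are atoms of modules of the block $\symp_N$ or $\so_N$. Follow one of the two arcs of $H_2$ from $v_1$ to $v_2$. Give $\mu$ the edges in even positions and the atom $v_1$, and give $\nu$ the edges in odd positions and the atom $v_2$. The atoms agree again, and the two arcs yield the two alternatives in (3).

In type $D$ the orientations so obtained are equal or opposite. If the construction involves the block $\so_N$ or a block of odd size, a flip makes them equal. The only other case is $H_1$ with $r$ even. There the six blocks are of type (F4), and on each of them $\mu+2\rho_\fl$ or $\nu+2\rho_\fl$ has as many positive as negative coordinates, and no zero. So the orientations agree already. By Theorem~\ref{main}, the inductions are isomorphic in all cases. The pairs are not conjugate, since conjugation preserves the multiset of edges.

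\medskip

Conversely, suppose that $I(\fl,\mu)\simeq I(\fl,\nu)$. By Theorem~\ref{main}, the non-special general linear blocks of $\mu$ and $\nu$ agree up to order and flips. For an edge $e$, let $z(e)$ be its multiplicity in $\mu$ minus its multiplicity in $\nu$. If $N>0$, let $v_1$ and $v_2$ be the atoms of $\mu$ and $\nu$ on the block $\symp_N$ or $\so_N$. Equality of the atoms gives, at each vertex $v$,
\[
\sum_{e\ni v}z(e)=\mathbf 1_{v=v_2}-\mathbf 1_{v=v_1},
\]
where the right-hand side is $0$ if $N=0$. This also holds at the vertex $1$, because both weights have $a_1$ edges of size $1$.

If $z=0$, then $\mu$ and $\nu$ agree up to flips and a permutation of the blocks. In types $B$ and $C$ the pairs are then conjugate. In type $D$, suppose that the total number of sign changes is odd. Then the orientation equals its opposite, so it is zero. By Remark~\ref{flip}, a further flip corrects the parity without changing the weight, and the pairs are conjugate.

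Assume that $z\neq0$. The only possible leaves of the support of $z$ are $v_1$ and $v_2$, when these are distinct. So the support contains a cycle, or a path between $v_1\ne v_2$. All its edges have sizes $r$ with $a_r\ne0$, and adjacent edges differ in size by at most $1$.

\emph{Case of a cycle.} If it uses one size $r$, then Lemma~\ref{graph}(2) gives $r\ge3$ and $2a_r\ge6$. For symplectic $\fg$, the integer $r$ is odd by Lemma~\ref{graph}(3). So condition (1) holds.

If it uses several sizes and $\fg$ is symplectic, it has an edge of even size $r$. By Lemma~\ref{graph}(3), the two neighbouring edges have sizes $r-1$ and $r+1$. So condition (2) holds.

If $\fg$ is orthogonal, three sizes also give condition (2), and it remains to exclude a cycle with exactly two sizes $r,r+1$. The size would change at two or more vertices, all of level $r$. Each of them would lie on paths with at least two edges in both $\Gamma_r$ and $\Gamma_{r+1}$. By Lemma~\ref{graph}(1), each would have two names. But a level contains only one such vertex.

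\emph{Case of a path.} The vertices $v_1,v_2$ have level $N$ if $\fg$ is symplectic, and level $N-1$ if $\fg$ is orthogonal. If condition (3) failed, the path would lie in $\Gamma_N$. Now $v_1$ and $v_2$ are named $\sC$ or $\sD$ when $N$ is even, and $\sB$ when $N$ is odd. By Lemma~\ref{graph}(1), both would have a second name, so $v_1=v_2$. This contradiction shows that condition (3) holds.\hfill$\square$

\medskip

\noindent\textit{Proof of Theorem \ref{range}.}
The conjecture is proved in type $A$ in \cite{GL}. The conditions of Theorem~\ref{levi} can be met in types $B_n$, $C_n$ and $D_n$ exactly when $n\ge3$, $n\ge4$ and $n\ge5$ respectively.

The algebra of type $F_4$ has a Levi subalgebra $\mathfrak m$ of type $B_3$, and those of types $E_6,E_7,E_8$ have one of type $D_5$. Take the Levi subalgebra $\fl\subset\mathfrak m$ and the weights $\mu,\nu$ given by Example~\ref{exa}(2) or (3). Extend $\mu$ to $\tilde\mu\in P$, which is possible because the fundamental weights of $[\mathfrak m,\mathfrak m]$ are restrictions of fundamental weights of $\fg$. The difference $\nu-\mu$ is a root of $\mathfrak m$, so $\tilde\nu=\tilde\mu+(\nu-\mu)\in P$ extends $\nu$. The two extensions agree on the centre of $\mathfrak m$. Hence $F(\fl,\tilde\mu)=F(\fl,\tilde\nu)$, as this already holds with $W_{\mathfrak m}$-orbits in place of $W$-orbits.

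An element of $W$ preserving $R_\fl^+$ preserves the component of $\fl$ with long roots in type $F_4$, and the component of type $A_2$ in type $E$. On this component $\tilde\mu$ is zero and $\tilde\nu$ is not. So the conjecture fails in these four types.

In type $G_2$, the cases $\fl=\mathfrak h$ and $\fl=\fg$ follow from Lemma~\ref{F}. Otherwise $R_\fl^+=\{\beta\}$ and $F(\fl,\mu)=[\mu]-[\mu+\beta]$. If $F(\fl,\mu)=F(\fl,\nu)$, then $\nu=w\mu$ for some $w\in W$, and $|\mu+\beta|=|\nu+\beta|$. Thus $\beta'=w^{-1}\beta$ satisfies $(\mu,\beta-\beta')=0$. If $\beta'=\beta$, we are done. If not, $\beta-\beta'$ is proportional to a root, as is any nonzero difference of two roots of equal length in $G_2$. The corresponding reflection $s\in W$ fixes $\mu$ and exchanges $\beta$ and $\beta'$. Then $ws$ fixes $\beta$ and sends $\mu$ to $\nu$.\hfill$\square$

\section{Regular weights in arbitrary type}

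Let $\fg$ be any simple Lie algebra, and normalise the inner product so that long roots have squared length $2$. In simply laced types, the hypothesis below just says that $\mu+2\rho_\fs$ is regular.

\begin{Th}\label{regular}
Let $(\fs,\mu)$ be a pair such that $|(\mu+2\rho_\fs,\al)|\ge1$ for all $\al\in R$. Then every pair $(\fs',\mu')$ with $I(\fs',\mu')\simeq I(\fs,\mu)$ is conjugate to $(\fs,\mu)$.
\end{Th}

\begin{proof}
By Lemma~\ref{F}, after conjugating the two pairs we may assume that $\La=\mu+2\rho_\fs=\mu'+2\rho_{\fs'}$ and that $\La$ is dominant for $\fg$. The simple systems $\Delta$ of $\fs$ and $\Delta'$ of $\fs'$ then consist of positive roots of $\fg$. It suffices to prove that $\Delta=\Delta'$.

Multiplying $u$ by the longest element of $W_\fs$, we get
\[
F(\fs,\mu)=\pm\sum_{u\in W_\fs}\eps(u)\,[\La-(\rho_\fs-u\rho_\fs)].
\]
The sign is the coefficient of $[\La]$, so it is the same for both pairs. The terms with $u$ in the subgroup generated by the reflections of $\Delta\cap\Delta'$ are common to the two sums, and we cancel them.

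Define the depth of an orbit $[\gamma]$ as $\hf(|\La|^2-|\gamma|^2)$. The term indexed by $u$ has depth
\[
(\mu+\rho_\fs,\rho_\fs-u\rho_\fs)=\sum_{\al\in R_\fs^+\cap -uR_\fs^+}(\mu+\rho_\fs,\al).
\]
For the reflection in $\beta\in\Delta$, this is $d(\beta)=(\La,\beta)-\hf(\beta,\beta)>0$. For any $u$ which has not been cancelled, some root in the sum involves a simple root $\beta\in\Delta\setminus\Delta'$. Its depth is then at least $d(\beta)$, with equality only if $u=s_\beta$. The same holds for $\fs'$.

Suppose that $\Delta\neq\Delta'$, and let $d$ be the least value of $d(\beta)$ on the symmetric difference. Comparing the terms of depth $d$ gives
\[
\sum_{\beta\in\Delta\setminus\Delta',\ d(\beta)=d}[\La-\beta]=\sum_{\beta\in\Delta'\setminus\Delta,\ d(\beta)=d}[\La-\beta].
\]
Each weight $\La-\beta$ here is dominant. Indeed $(\La,\beta^\vee)\ge2$, and every positive root $\al\ne\beta$ satisfies $(\beta,\al)\le1\le(\La,\al)$. So these weights lie in pairwise distinct orbits. As the two sums are not both empty, this is a contradiction.
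\end{proof}

\begin{Rem}
The bound in Theorem~\ref{regular} cannot be lowered, even for $\fs=\fs'$ a Levi subalgebra. In Example~\ref{exa}(2), the first weight has $\mu+2\rho_\fs=(\frac32,-\hf,\frac52)$. It is regular, and the minimum of $|(\mu+2\rho_\fs,\al)|$ is $\hf$, the largest value below $1$ possible in type $B$. Example~\ref{exa}(3) shows that regularity cannot be dropped in simply laced types.
\end{Rem}

\end{document}
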